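\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\newtheorem{prob}[prop]{Problem}
\numberwithin{equation}{section}

\newcommand{\bF}{{\mathbb F}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\sD}{{\mathsf D}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\PGL}{{\mathrm{PGL}}}
\newcommand{\Sp}{{\mathrm{Sp}}}
\DeclareMathOperator{\Aut}{Aut}
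\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Twisted and dual representations]
{Birational types of twisted and dual representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve a problem of Popov by exhibiting generically free
representations of connected semisimple groups that are not
equivariantly birational to their twists by automorphisms. We also show
that the $\SL_9$-module of trivectors is not equivariantly birational to
its dual.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec.intro}

Let $G$ be a linear algebraic group over an algebraically closed field
$k$ of characteristic zero, and $V$ a finite-dimensional representation
of $G$. An automorphism $\sigma$ of $G$ gives rise to the \emph{twist}
$$
{}^{\sigma}V,
$$
the same vector space, on which $g$ now acts as $\sigma(g)$. When $G$ is
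connected and reductive, the dual $V^*$ is one of the twists. We write
$V\sim_G W$ if there is a $G$-equivariant birational map between $V$ and
$W$.

The representations $V$ and ${}^{\sigma}V$ have the same orbits and the
same invariant functions. If $V$ is \emph{generically free}, i.e., the
stabilizer of a general point is trivial, then by the No-Name Lemma they
become equivariantly birational after adding trivial summands. Katsylo
\cite{Ka} conjectured that no such summands are needed, for any two
generically free representations of the same dimension. In 1993, Popov
proposed to test this on duals, and later on arbitrary twists.

\begin{prob}[{\cite[Problem 1.2]{Po}}]
\label{prob.popov}
Find a connected semisimple group $G$, a generically free representation
$V$, and $\sigma\in\Aut(G)$ with
$$
V\not\sim_G{}^{\sigma}V,
$$
or show that there are none.
\end{prob}

The earlier results closest to this problem are the following.
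\begin{itemize}
\item For \emph{finite} groups there are such examples, detected by the
determinant of Reichstein and Youssin \cite[Section 7]{RY}. Further
nonbirational linear actions of finite groups were found by Kresch and
Tschinkel, using incompressible symbols in equivariant Burnside groups
\cite[Sections 10 and 11]{KT}.
\item There are no examples when $\sigma$ is inner, or when $G$ is
special in the sense of Serre \cite{RV}.
\item For $G=\PGL_n$, $n\ge3$, Reichstein and Vistoli \cite{RV}
constructed generically free \emph{nonlinear} actions that are not
birational to their twists. They left open the case of representations,
for all connected groups.
\end{itemize}
The construction in \cite{RV} needs a field of invariants without
automorphisms, and the determinant of \cite{RY} needs an abelian subgroup
whose rank is the dimension of the quotient. Neither is available in the
examples below.

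Our main result solves Problem~\ref{prob.popov}. It shows, moreover, that
the twists of one representation can have arbitrarily many birational
types.

\begin{theo}
\label{theo.twist}
Let $p\ge5$ be a prime. There exist a quotient $G$ of $(\SL_p)^{p^2}$ by
a central subgroup, a generically free representation $V$ of $G$ of
dimension $3(p-1)p^p$, and a homomorphism
$$
\bF_p^\times\to\Aut(G),\qquad t\mapsto\sigma_t,
$$
such that
$$
{}^{\sigma_s}V\sim_G{}^{\sigma_t}V
\quad\Longleftrightarrow\quad s=\pm t.
$$
In particular, $V\not\sim_G{}^{\sigma_2}V$.
\end{theo}

The invariant behind Theorem~\ref{theo.twist} takes the same value on a
representation and on its dual. Duals can nevertheless be distinguished,
already for a fundamental representation of a simple group.

\begin{theo}
\label{theo.dual}
The representation $\wedge^3k^9$ of $\SL_9$ is not equivariantly
birational to its dual.
\end{theo}

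Here the stabilizer of a general point is finite, but it is strictly
larger than the kernel of the action. Thus Theorem~\ref{theo.dual} does
not settle Popov's question on duals of \emph{generically free}
representations \cite[Problem 1.1]{Po}, which we leave open.

Both theorems are deduced from one statement about a representation
$V_1\oplus\dots\oplus V_r$ of a finite group, decomposed under a central
subgroup of rank $r$. If the stratum
$$
\bP(V_1)\times\dots\times\bP(V_r)
$$
cannot be compressed, then a birational map to a second such
representation preserves both the stratum and the determinant of the
central characters. The determinant yields Theorem~\ref{theo.twist}, and
the birational type of the stratum yields Theorem~\ref{theo.dual}.

In Section~\ref{sect.gen} we fix notation and state the results that we
quote. In Section~\ref{sect.strata} we prove the statement about strata.
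In Section~\ref{sect.p} we combine it with a theorem of Karpenko and
Merkurjev, to extend the Reichstein--Youssin determinant to minimal
faithful representations of arbitrary finite $p$-groups.
Sections~\ref{sect.twist} and \ref{sect.tri} contain the proofs of
Theorems~\ref{theo.twist} and \ref{theo.dual}.

\section{Generalities}
\label{sect.gen}

Varieties are irreducible, and $\bP(V)$ is the space of lines in $V$. The
character group $C^\vee$ of a finite abelian group $C$ is written
additively. The \emph{rank} of $C$ is its minimal number of generators.
If the rank is $r\ge 1$, then $\wedge^rC^\vee$ is cyclic, of order the
smallest invariant factor of $C$. It is generated by
$\chi_1\wedge\dots\wedge\chi_r$ whenever $\chi_1,\dots,\chi_r$ generate
$C^\vee$.

We use the No-Name Lemma in the following form; see
\cite[Section 2]{RV}.

\begin{lemm}
\label{lemm.noname}
Let $G$ act generically freely on a variety $X$. Then every $G$-vector
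bundle on $X$ has equivariant rational sections whose values at a general
point form a basis of the fiber.
\end{lemm}

\subsection*{Essential dimension}
Let $F$ be a finite group and $V$ a faithful representation. The
\emph{essential dimension} of $F$ is the least dimension of a variety $Y$
with faithful $F$-action admitting a dominant equivariant rational map
$V\dashrightarrow Y$. It is independent of $V$ \cite{BR}.

\begin{theo}[{\cite[Theorem 4.1]{KM}}]
\label{theo.KM}
The essential dimension of a finite $p$-group over $k$ is the least
dimension of a faithful representation.
\end{theo}

\subsection*{Heisenberg groups}
Let $p$ be an odd prime, $\omega$ a primitive $p$th root of unity, and
$(e_a)_{a\in\bF_p}$ the standard basis of $k^p$. The matrices
$$
\alpha\colon e_a\mapsto e_{a+1},\qquad
\beta\colon e_a\mapsto\omega^ae_a
$$
generate a subgroup $H_p\subset\SL_p$ of order $p^3$ and exponent $p$,
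with center $\mu_p$. We recall some standard facts.
\begin{itemize}
\item An irreducible representation of $H_p$ has dimension $1$ if its
central character is trivial, and dimension $p$ otherwise.
\item For $m\ge1$, let $H\subset\SL_{p^m}$ be the image of $(H_p)^m$ in
the tensor product representation. The commutator is a symplectic form on
$H/\mu_p=\bF_p^{2m}$. Noncentral elements of $H$ have trace zero, hence
have each $p$th root of unity as an eigenvalue of multiplicity $p^{m-1}$.
\item The normalizer of $H$ in $\SL_{p^m}$ is finite, and acts on
$H/\mu_p$ through the full group $\Sp_{2m}(\bF_p)$.
\end{itemize}

\section{Incompressible strata}
\label{sect.strata}

In this section, $\Gamma$ is a finite group and $C\subseteq\Gamma$ is a
central subgroup of rank $r\ge1$.

\begin{defi}
\label{defi.split}
A representation $V$ of $\Gamma$ is \emph{$C$-split} if
$$
V=V_1\oplus\dots\oplus V_r,
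$$
where $C$ acts on the nonzero subrepresentation $V_i$ by a character
$\chi_i$, and $\chi_1,\dots,\chi_r$ generate $C^\vee$. We put
$$
\sD(V):=\bP(V_1)\times\dots\times\bP(V_r),\qquad
\delta(V):=\pm\chi_1\wedge\dots\wedge\chi_r\in(\wedge^rC^\vee)/\pm.
$$
\end{defi}

The $\chi_i$ are distinct, since $C$ has rank $r$. So the $V_i$ are the
eigenspaces of $C$, and $\sD(V)$ and $\delta(V)$ depend only on $V$.

\begin{prop}
\label{prop.key}
Let $V$ and $W$ be $C$-split representations of $\Gamma$. Assume that
every $\Gamma$-equivariant rational map $\sD(V)\dashrightarrow\sD(W)$ is
dominant. If $V\sim_\Gamma W$, then
$$
\sD(V)\sim_\Gamma\sD(W)\qquad\text{and}\qquad\delta(V)=\delta(W).
$$
\end{prop}

\begin{proof}
Let $\chi_i$, respectively $\psi_i$, be the characters of $C$ on $V_i$,
respectively $W_i$. Choose nonzero linear forms $x_i$ on $V_i$ and $y_i$
on $W_i$, and put
$$
L:=k(\sD(V)),\qquad M:=k(\sD(W)).
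$$
The birational map gives an equivariant identification of purely
transcendental extensions
$$
K:=L(x_1,\dots,x_r)=k(V)=k(W)=M(y_1,\dots,y_r).
$$

Order $\bZ^r$ lexicographically, and let $v\colon K^\times\to\bZ^r$ be
the valuation given on polynomials by
$$
v\Big(\sum_m c_mx^m\Big):=\min\{m\,|\,c_m\ne0\},\qquad c_m\in L.
$$
It is surjective, and its residue field is $L$. Every $\gamma\in\Gamma$
preserves $L$ and multiplies $x_i$ by an element of $L^\times$. Therefore
$v$ is $\Gamma$-invariant, and the induced action on the residue field is
the given action on $L$.

Since $\sD(W)$ is projective, the morphism $\Spec(K)\to\sD(W)$ extends to
the spectrum of the valuation ring $\cO_v$. The extension is unique,
hence equivariant. Its restriction to the closed point is an equivariant
rational map
$$
\sD(V)\dashrightarrow\sD(W).
$$
By assumption, this map is dominant. So the center of $v$ on $\sD(W)$ is
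the generic point. In other words, $v$ is trivial on $M^\times$, and
reduction gives an equivariant embedding $M\hookrightarrow L$.

Write $v(y_j)=m_j=(m_{j1},\dots,m_{jr})$. The function $y_j/x^{m_j}$ is
an eigenfunction of $C$ and a unit in $\cO_v$. Its residue is a nonzero
element of $L$, on which $C$ acts trivially. Hence its character is
trivial, that is,
\begin{equation}
\label{eqn.chars}
\psi_j=\sum_{i=1}^r m_{ji}\chi_i,\qquad
\psi_1\wedge\dots\wedge\psi_r=\det(m_{ji})\,\chi_1\wedge\dots\wedge\chi_r.
\end{equation}
The left side of the second equality generates the nontrivial group
$\wedge^rC^\vee$, so $\det(m_{ji})\ne0$.

It follows that distinct monomials in $y_1,\dots,y_r$ have distinct
values. A nonzero element of $M[y_1,\dots,y_r]$ thus has a unique term of
least value. This has two consequences. First, the value group $\bZ^r$ is
generated by $m_1,\dots,m_r$. So $\det(m_{ji})=\pm1$, and
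$\delta(V)=\delta(W)$ by \eqref{eqn.chars}. Second, an element of value
zero is a quotient of two polynomials whose terms of least value involve
the same monomial, so its residue lies in $M$. Hence
$M\hookrightarrow L$ is an isomorphism.
\end{proof}

\begin{rema}
\label{rema.credit}
The variety $\sD(V)$ is the intersection of the exceptional divisors in
the product of the blow-ups of the $V_i$ at their origins. For $r=1$, the
proposition is a valuative counterpart of the argument in
\cite[Sections 10 and 11]{KT}, where an incompressible divisor $\bP(V)$
determines its normal character up to sign. When all $V_i$ are lines,
$\delta(V)$ is the invariant of \cite{RY}. The comparison of leading
monomials in the last paragraph of the proof is taken from
\cite[Section 5]{RY}.
\end{rema}

\section{Minimal representations of $p$-groups}
\label{sect.p}

Let $F$ be a nontrivial finite $p$-group, $C$ its center, and $r$ the
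rank of $C$. Every nontrivial normal subgroup of $F$ meets $C$
nontrivially. So an action of $F$ is faithful as soon as its restriction
to $C$ is faithful.

We call a faithful representation of least dimension \emph{minimal}. The
central characters of the irreducible summands of a minimal
representation generate $C^\vee$. Some $r$ of them generate
$C^\vee/pC^\vee$, hence $C^\vee$, and by minimality there are no further
summands. Thus minimal representations are $C$-split (cf.\ \cite{MR}).

\begin{theo}
\label{theo.p}
Let $V$ and $W$ be minimal representations of $F$. If $V\sim_FW$, then
$\sD(V)\sim_F\sD(W)$ and $\delta(V)=\delta(W)$.
\end{theo}

\begin{proof}
We check the assumption of Proposition~\ref{prop.key}. Let
$\sD(V)\dashrightarrow\sD(W)$ be an equivariant rational map, $Z$ the
closure of its image, and
$$
f\colon V\dashrightarrow Z\subseteq\sD(W)
$$
its composite with the projection from $V$. The pullbacks under $f$ of
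the tautological line bundles of the $\bP(W_i)$ are $F$-line bundles on
the domain of $f$, where $F$ acts generically freely. By
Lemma~\ref{lemm.noname}, each has a nonzero equivariant rational section.
These sections lift $f$ to an equivariant rational map
$$
\tilde f\colon V\dashrightarrow
W^\circ:=\prod_{i=1}^r(W_i\setminus\{0\}).
$$

Let $Y\subseteq W^\circ$ be the closure of the image of $\tilde f$. It
lies over $Z$, so $\dim(Y)\le\dim(Z)+r$. The group $C$ acts freely on
$W^\circ$, so $F$ acts faithfully on $Y$. Theorem~\ref{theo.KM} gives
$$
\dim(Z)+r\ge\dim(Y)\ge\dim(W)=\dim(\sD(W))+r.
$$
Hence $Z=\sD(W)$.
\end{proof}

The next statement is known for abelian groups \cite[Theorem 1.3]{RY}.

\begin{coro}
\label{coro.p}
Let $n$ be the smallest invariant factor of the center of $F$. The
minimal representations of $F$ have at least $\varphi(n)/2$ equivariant
birational types.
\end{coro}

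\begin{proof}
Let $V_1\oplus\dots\oplus V_r$ be minimal and $t$ prime to $p$. Replace
$V_1$ by its Galois conjugate under $\zeta\mapsto\zeta^t$, where $\zeta$
is a primitive root of unity of order $|F|$. The new representation is
minimal, and $\delta$ has been multiplied by $t$.
\end{proof}

\section{Twisted representations}
\label{sect.twist}

Fix a prime $p\ge5$. Central quotients of $(\SL_p)^m$ correspond to
linear codes of length $m$ over $\bF_p$. This dictionary, together with
bases of minimal weight, was used by Cernele and Reichstein to study
essential dimension \cite{CR}. We need a code which has a basis of
minimal weight consisting of words with entries $0$ and $1$, and on which
some permutation of the coordinates acts with determinant different from
$\pm1$.

\subsection*{The code}
Consider the plane
$$
\Pi:=\{(a_1,a_2,a_3)\in\bF_p^3\,|\,a_1+a_2+a_3=0\}
$$
and three families of parallel lines,
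$$
\ell_{i,a}:=\{a_i=a\}\subset\Pi,\qquad i=1,2,3,\quad a\in\bF_p.
$$
In this section, a \emph{line} is one of these $3p$ lines. Let
$\one_{i,a}\colon\Pi\to\bF_p$ be the indicator function of $\ell_{i,a}$,
and let
$$
\cC\subset\bF_p^{\Pi}
$$
be the span of the $\one_{i,a}$. This is the code of a $3$-net, cf.\
\cite{Mo}. For $s\in\bF_p^\times$, let $\cB_s$ be the set of all lines
other than
$$
\ell_{2,0},\qquad\ell_{3,0},\qquad\ell_{3,s}.
$$

\begin{lemm}
\label{lemm.code}
The code $\cC$ has the following properties.
\begin{itemize}
\item[(i)] Its dimension is $3p-3$, and for every $s$ the indicator
functions of the lines in $\cB_s$ form a basis.
\item[(ii)] If $\delta_s\in(\wedge^{3p-3}\cC)/\pm$ is the wedge product
of this basis, then $\delta_t=\pm(t/s)\delta_s$.
\item[(iii)] Every nonzero element of $\cC$ is nonzero at $p$ or more
points of $\Pi$.
\end{itemize}
\end{lemm}

\begin{proof}
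We have the relations
\begin{gather}
\label{eqn.const}
\sum_a\one_{1,a}=\sum_a\one_{2,a}=\sum_a\one_{3,a},\\
\label{eqn.linear}
\sum_{i,a}a\,\one_{i,a}=0.
\end{gather}
An arbitrary relation is a triple of functions $f_i\colon\bF_p\to\bF_p$
with
$$
f_1(a)+f_2(b)+f_3(-a-b)=0\qquad\text{for all }a,b.
$$
Using \eqref{eqn.const}, we may suppose that all $f_i(0)=0$. Then
$f_1(a)=f_2(a)=-f_3(-a)$, and $f_1$ is additive. So the relation is a
multiple of \eqref{eqn.linear}, and $\dim(\cC)=3p-3$. The relation
\eqref{eqn.linear} expresses $\one_{3,s}$ in terms of $\cB_s$, and then
\eqref{eqn.const} expresses $\one_{2,0}$ and $\one_{3,0}$. This proves
(i).

For $s\ne t$, we obtain $\cB_t$ from $\cB_s$ by replacing $\ell_{3,t}$
with $\ell_{3,s}$. By \eqref{eqn.linear},
\begin{equation}
\label{eqn.exchange}
s\,\one_{3,s}+t\,\one_{3,t}\equiv0
\end{equation}
modulo the indicator functions of the lines in $\cB_s\cap\cB_t$. This
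proves (ii).

Since $\one_{i,a}=1-(a_i-a)^{p-1}$, elements of $\cC$ are polynomials of
degree at most $p-1$ on $\Pi\cong\bF_p^2$. A nonzero such polynomial has
at most $(p-1)p$ zeros, which proves (iii).
\end{proof}

\subsection*{The group}
Take a copy $E_\pi$ of $k^p$ for each $\pi\in\Pi$, and put
$$
\widetilde G:=\prod_{\pi\in\Pi}\SL(E_\pi).
$$
The center of $\widetilde G$ is $\mu_p^\Pi$, with character group
$\bF_p^\Pi$. Let $\mu\subset\mu_p^\Pi$ be the common kernel of the
characters in $\cC$, and
$$
G:=\widetilde G/\mu,\qquad C:=\mu_p^\Pi/\mu.
$$
Then $G$ is connected and semisimple, with center $C$, and $C^\vee=\cC$.

Every line $\ell$ gives a representation of $G$,
$$
V_\ell:=\bigotimes_{\pi\in\ell}E_\pi,
$$
of dimension $p^p$, whose central character is the indicator function of
$\ell$. We put
$$
V(s):=\bigoplus_{\ell\in\cB_s}V_\ell,\qquad s\in\bF_p^\times.
$$

For $t\in\bF_p^\times$, define $\sigma_t\in\Aut(\widetilde G)$ by
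$\sigma_t(g)_\pi:=g_{t\pi}$. Multiplication by $t$ sends $\ell_{i,a}$ to
$\ell_{i,ta}$, so it preserves $\cC$, and $\sigma_t$ descends to $G$. The
twist of $V_\ell$ by $\sigma_t$ is isomorphic to $V_{t\ell}$. Therefore
\begin{equation}
\label{eqn.twist}
{}^{\sigma_t}V(s)\cong V(ts).
\end{equation}

\begin{lemm}
\label{lemm.free}
Let $\cB$ be a set of lines containing all $\ell_{1,a}$. The stabilizer
in $G$ of a general point of $\bigoplus_{\ell\in\cB}V_\ell$ is the
subgroup of $C$ annihilated by the indicator functions of the lines in
$\cB$. In particular, $V(s)$ is generically free.
\end{lemm}

\begin{proof}
Fix a line $\ell$, and put $G_\ell:=\prod_{\pi\in\ell}\SL(E_\pi)$. We
claim that if $g\in G_\ell$ acts nontrivially on $V_\ell$, then $g-1$ has
rank at least $p^{p-1}$. This is clear if all $g_\pi$ are scalars.
Otherwise, choose $\pi$ with $g_\pi$ not a scalar, and write
$V_\ell=E_\pi\otimes V'$ and $g=g_\pi\otimes g'$. There exist
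$e\in E_\pi$ and $\lambda\in E_\pi^*$ with $\lambda(e)=0$ and
$\lambda(g_\pi e)=1$. Then
$$
(\lambda\otimes1)(g-1)(e\otimes u)=g'u\qquad\text{for all }u\in V',
$$
which proves the claim.

So the pairs $(g,v)$, with $g\in G_\ell$ acting nontrivially and $gv=v$,
form a set of dimension at most
$$
p(p^2-1)+p^p-p^{p-1}<p^p.
$$
Hence the stabilizer of a general point of $V_\ell$ is the kernel of the
action, and the same holds for any direct sum of the $V_\ell$. An element
acting trivially on $V_\ell$ has scalar components $g_\pi$ for
$\pi\in\ell$. As the $\ell_{1,a}$ cover $\Pi$, the kernel of the action
on $\bigoplus_{\ell\in\cB}V_\ell$ is central, and it is the stated
subgroup. For $\cB=\cB_s$ it is trivial, by Lemma~\ref{lemm.code}(i).
\end{proof}

\subsection*{A finite subgroup}
Take a Heisenberg group in each factor of $\widetilde G$, and consider
the $p$-group
$$
F:=(H_p)^\Pi/\mu\subset G.
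$$

\begin{lemm}
\label{lemm.minimal}
The center of $F$ is $C$. Each $V(s)$ is a minimal representation of $F$,
with $\delta(V(s))=\delta_s$.
\end{lemm}

\begin{proof}
Suppose that $h\in(H_p)^\Pi$ has a noncentral component $h_\pi$. Its
commutator with a suitable element of the $\pi$th factor is a nontrivial
element of $\mu_p^\Pi$ supported at $\pi$. Such an element is not in
$\mu$, because $\pi$ lies on a line. So the center of $F$ is $C$.

An irreducible representation of $F$ with central character $c\in\cC$ is
a tensor product of irreducible representations of $H_p$ with central
characters $c(\pi)$, $\pi\in\Pi$. Its dimension is $p^w$, where $w$ is
the number of points with $c(\pi)\ne0$. If $c\ne0$, this is at least
$p^p$, by Lemma~\ref{lemm.code}(iii). The central characters of the
irreducible summands of a faithful representation span $\cC$. So a
faithful representation has dimension at least
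$$
(3p-3)p^p=\dim(V(s)).
$$
Finally, $V(s)$ is faithful, and the characters of $C$ on it are the
indicator functions of the lines in $\cB_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo.twist}]
Take $V:=V(1)$, which is generically free by Lemma~\ref{lemm.free}. By
\eqref{eqn.twist}, we must show that $V(s)\sim_GV(t)$ if and only if
$s=\pm t$.

If $V(s)\sim_GV(t)$, then also $V(s)\sim_FV(t)$. Theorem~\ref{theo.p} and
Lemma~\ref{lemm.minimal} give $\delta_s=\delta_t$. By
Lemma~\ref{lemm.code}(ii), $s=\pm t$.

For the converse, write
$$
V(s)=U\oplus V',\qquad V(-s)=U\oplus V'',
$$
where $U$ is the sum of the $V_\ell$ with $\ell\in\cB_s\cap\cB_{-s}$, and
$V'$ and $V''$ correspond to $\ell_{3,-s}$ and $\ell_{3,s}$. Let $N$ be
the kernel of the action on $U$. By Lemma~\ref{lemm.free}, $N$ is central
and $G/N$ acts generically freely on $U$. By \eqref{eqn.exchange} with
$t=-s$, the group $N$ acts on $V'$ and on $V''$ by the same character.
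Thus $\Hom(V',V'')$ is a representation of $G/N$.

By Lemma~\ref{lemm.noname}, there are equivariant rational maps
$U\dashrightarrow\Hom(V',V'')$ whose values at a general point form a
basis. Since $\dim(V')=\dim(V'')$, a suitable $k$-linear combination $m$
of these maps is generically invertible. Then
$$
(u,v)\mapsto(u,m(u)v)
$$
is a $G$-equivariant birational map from $V(s)$ to $V(-s)$.
\end{proof}

\begin{exam}
\label{exam.five}
For $p=5$, the group $G$ is a quotient of $(\SL_5)^{25}$ by a central
subgroup of order $5^{13}$. The representation $V$ is a sum of $12$
irreducible representations of dimension $3125$, and $\sigma_2$ has order
$4$.
\end{exam}

\section{Trivectors}
\label{sect.tri}

In this section, $G=\SL_9$ and $V=\wedge^3k^9$, and $\omega$ is a
primitive cube root of unity. We write $k^9=k^3\otimes k^3$, with basis
$e_{a,b}:=e_a\otimes e_b$ for $a,b\in\bF_3$. Let $H\subset G$ be the
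image of $H_3\times H_3$, and let $N_G(H)$ be its normalizer. The center
$\mu_3$ of $H$ acts trivially on $V$.

\subsection*{Reduction to a finite group}
The trivectors
$$
u_m:=\sum_{a\in\bF_3}e_{a,0}\wedge e_{a+m,1}\wedge e_{a+2m,2}
\quad(m\in\bF_3),\qquad
w:=\sum_{b\in\bF_3}e_{0,b}\wedge e_{1,b}\wedge e_{2,b}
$$
are linearly independent and $H$-invariant. They span the Cartan subspace
of Vinberg and Elashvili \cite{VE}. The next lemma is contained in their
work; we include a short proof.

\begin{lemm}
\label{lemm.cartan}
The space $\fc:=V^H$ has basis $u_0,u_1,u_2,w$. A general point of $\fc$
has finite stabilizer, and $G\cdot\fc$ is dense in $V$.
\end{lemm}

\begin{proof}
A noncentral $h\in H$ has eigenvalues $1,\omega,\omega^2$, each with
multiplicity $3$. Its trace on $V$ is the coefficient of $z^3$ in
$(1+z^3)^3$, namely $3$. Hence
$$
\dim(\fc)=(84+80\cdot3)/81=4.
$$

Representatives of the $80$ nontrivial classes in $H/\mu_3$ form a basis
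of $\fsl_9$. Under conjugation, $H$ acts on them by pairwise distinct
nontrivial characters. Let $*$ denote the action of $\fsl_9$ on $V$. For
$h=1\otimes\beta$ we have
$$
h*w=\sum_b3\omega^b\,e_{0,b}\wedge e_{1,b}\wedge e_{2,b}\ne0.
$$
The group $N_G(H)$ preserves $\fc$ and is transitive on the nontrivial
classes in $H/\mu_3$. So for general $v\in\fc$ we have $h*v\ne0$ for all
noncentral $h\in H$.

The map $\fsl_9\to V$, $x\mapsto x*v$, is $H$-equivariant. It is
therefore injective, and its image meets $\fc$ only in $0$. As
$80+4=\dim(V)$, the differential of $G\times\fc\to V$ at $(1,v)$ is
bijective.
\end{proof}

\begin{lemm}
\label{lemm.restrict}
If $V\sim_GV^*$, then $\fc\sim_{N_G(H)}\fc^*$.
\end{lemm}

\begin{proof}
An equivariant birational map restricts to an isomorphism between dense
$G$-invariant open subsets $\Omega\subseteq V$ and
$\Omega'\subseteq V^*$, hence to an $N_G(H)$-equivariant isomorphism
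$\Omega^H\cong(\Omega')^H$. By Lemma~\ref{lemm.cartan}, $\Omega$ meets
$\fc$. So these fixed loci are nonempty open subsets of $\fc$ and of
$(V^*)^H\cong\fc^*$.
\end{proof}

Put $U:=\langle u_0,u_1,u_2\rangle$, so that $\fc=U\oplus kw$. The
following four matrices have determinant $1$ and normalize $H$; here
$\zeta^3=\omega$.
$$
\begin{array}{c|c|c|c}
 & \text{image of }e_{a,b} & \text{image of }u_m & \text{image of }w\\
\hline
A & e_{a+b,b} & u_{m+1} & w\\
B & \omega^{ab}e_{a,b} & \omega^{2m}u_m & w\\
R & \omega^{b^2}e_{a,b} & \omega^2u_m & w\\
S & \zeta e_{a,b} & \omega u_m & \omega w
\end{array}
$$
Further elements of $N_G(H)$ are the $g\otimes1$, with $g$ in the
normalizer of $H_3$ in $\SL_3$. They preserve each space
$E_b:=k^3\otimes e_b$ and act trivially on $\wedge^3E_b$. So they fix $w$
and preserve
$$
U=\fc\cap(E_0\wedge E_1\wedge E_2).
$$

Let $\Gamma\subset\GL(\fc)$ be the finite group generated by all of these
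elements. The images of $R$ and $S$ generate a central subgroup
$C\cong\mu_3\times\mu_3$. Both $\fc$ and $\fc^*$ are $C$-split, with
\begin{equation}
\label{eqn.planes}
\sD(\fc)=\bP(U),\qquad\sD(\fc^*)=\bP(U^*).
\end{equation}

\subsection*{Two projective planes}
On $U$, and likewise on $U^*$, the elements $A$ and $B$ generate a
Heisenberg group. Their commutator acts on $U$ by a primitive cube root
of unity, and on $U^*$ by its inverse. The group that they generate acts
on both planes through a quotient $\Delta\cong(\bZ/3)^2$. Each nontrivial
element of $\Delta$ has exactly three fixed points in either plane. These
are permuted transitively by $\Delta$.

\begin{lemm}
\label{lemm.orbits}
Every $\Gamma$-orbit in $\bP(U)$ has at least $9$ points.
\end{lemm}

\begin{proof}
Identify $E_0\wedge E_1\wedge E_2$ with $(k^3)^{\otimes3}$. On this
space, $A^iB^j$ acts as a scalar multiple of
$$
1\otimes h\otimes h^2,\qquad h=\alpha^i\beta^j,
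$$
and $g\otimes1$ acts as $g\otimes g\otimes g$. So $g\otimes1$ normalizes
$\Delta\cong H_3/\mu_3$, acting by $h\mapsto ghg^{-1}$. In this way we
obtain all of $\SL_2(\bF_3)$, which is transitive on the four subgroups
of order $3$.

The points with nontrivial stabilizer in $\Delta$ form four disjoint
triples, one for each such subgroup. These $12$ points are therefore a
single $\Gamma$-orbit. Every other point has a $\Delta$-orbit of length
$9$.
\end{proof}

\begin{lemm}
\label{lemm.dominant}
Every $\Gamma$-equivariant rational map $\bP(U)\dashrightarrow\bP(U^*)$
is dominant.
\end{lemm}

\begin{proof}
The closure $Z$ of the image is irreducible and $\Delta$-invariant. It is
not a point, since $\Delta$ has no fixed points. If $Z$ is a curve, then
it is rational, by L\"uroth's theorem. As $\PGL_2$ does not contain
$(\bZ/3)^2$, a nontrivial element of $\Delta$ fixes $Z$ pointwise. But
such an element has only three fixed points.
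\end{proof}

The last step is the classical Noether--Fano argument; for the rigidity
of finite group actions on the plane in general, see \cite{Sa}.

\begin{lemm}
\label{lemm.rigid}
We have $\bP(U)\not\sim_\Gamma\bP(U^*)$.
\end{lemm}

\begin{proof}
Suppose that there is an equivariant birational map, given by a net of
curves of degree $d$. The multiplicities $m_i$ of its base points,
including the infinitely near ones, satisfy
$$
\sum_im_i=3d-3,\qquad\sum_im_i^2=d^2-1.
$$
If $d>1$, the largest multiplicity $m$ is at least $(d+1)/3$. It is
attained at a point of $\bP(U)$. The net is $\Gamma$-invariant, so
Lemma~\ref{lemm.orbits} gives
$$
d^2-1\ge9m^2\ge(d+1)^2,
$$
which is impossible.

So $d=1$, and the map comes from a linear isomorphism $U\to U^*$. This
isomorphism commutes with $A$ and with $B$ up to scalars, hence it
commutes with their commutator. But the commutator acts on $U$ and on
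$U^*$ by different scalars.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo.dual}]
Suppose that $V\sim_GV^*$. Then $\fc\sim_\Gamma\fc^*$, by
Lemma~\ref{lemm.restrict}. In view of \eqref{eqn.planes} and
Lemma~\ref{lemm.dominant}, Proposition~\ref{prop.key} applies, and gives
$\bP(U)\sim_\Gamma\bP(U^*)$. This contradicts Lemma~\ref{lemm.rigid}.
\end{proof}

\end{document}
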